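\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{Optimal reconstruction of phase oscillator interactions from noisy time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a network of phase oscillators with coupling strength $\eps$ can be reconstructed from observations with bounded noise of order $\eps$. D\"onmez and Rink recover its resonant normal form with an error of order $\sqrt\eps$. We reduce this error to order $\eps$, for a leading normal form of any order, and prove that no method does better. We then drop all resonance and small divisor conditions, and find the optimal error of each nonconstant Fourier coefficient in terms of its detuning and the observation time. Finally, we characterize the linear functionals of the second order normal form that can be recovered when the first order normal form does not vanish.
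\end{abstract}

\section{Introduction}
The interactions in an oscillator network usually have to be inferred from measured phases. These phases are uncertain, because measurements are noisy and because the phase of a coupled oscillator is defined only up to a small change of coordinates. D\"onmez and Rink \cite{DR} proposed to model both effects as bounded noise, and to reconstruct only the resonant normal form of the network. They proved error bounds for this procedure. In this paper we improve those bounds and complement them with matching lower bounds.

\subsubsection*{Problem setting}
We study the equations
\begin{equation}\label{sys}
\dot\phi=\omega+\eps F^{(1)}(\phi)+\eps^2R(\phi),\qquad \phi\in\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n .
\end{equation}
Here $\omega$ and $0<\eps\le1$ are known, $F^{(1)}$ is $C^1$, and the continuous remainder $R$ may depend on $\eps$. The data are measurable \emph{records} $\Phi^{(m)}:[0,T]\to\mathbb R^n$ of lifted solutions $\phi^{(m)}$, with
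\begin{equation}\label{noise}
|\Phi^{(m)}(t)-\phi^{(m)}(t)|\le L\eps\qquad(1\le m\le M,\ 0\le t\le T).
\end{equation}
We write $x_m:=\Phi^{(m)}(0)$. A Fourier label $k\in\mathbb Z^n$ is \emph{resonant} if $\ip k\omega=0$.

The main result of \cite{DR} is that a least squares fit to the phase drifts over a time $T=\eps^{-1/2}$ recovers the resonant coefficients of $F^{(1)}$ with error $\cO(\sqrt\eps)$, see \cite[Theorem 5.1]{DR}. If the first order normal form vanishes, a fit with $T=\eps^{-3/2}$ recovers the second order normal form with the same error \cite[Theorem 8.1]{DR}.

\subsubsection*{Reconstruction of the leading normal form}
Suppose that the first nonvanishing term of the normal form has order $\eps^r$. We give an iteration that uses two snapshots per record and the library matrices of \cite{DR}. Its first step is the estimator of \cite{DR}. Theorems \ref{thm:main} and \ref{thm:minimax} show that it attains the error
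\begin{equation}\label{rate1}
\min\Big\{1,\ \eps+\frac1{\eps^{r-1}T}\Big\}
\end{equation}
up to a constant factor, and that no method has a smaller worst-case error. In particular, for $T\sim\eps^{-r}$ the error is $\cO(\eps)$. Neither longer records nor more records improve on this. The estimator of \cite{DR} is optimal for the short records used there, but no choice of $T$ takes it below $\sqrt\eps$ (Remark \ref{rem:onestep}).

\subsubsection*{Reconstruction without resonance conditions}
Our second method makes no assumption on $\omega$. Given well-spread initial data, it estimates all Fourier coefficients of $F^{(1)}$ at once. For each label $k\ne0$ it attains the optimal worst-case error, which is of the order
\begin{equation}\label{rate2}
\min\Big\{1,\ \eps+\frac1T+|\ip k\omega|\Big\},
\end{equation}
see Theorems \ref{thm:free} and \ref{thm:minimax}. This confirms the assertion in \cite{DR} that nonresonant coefficients cannot be inferred, and it covers the whole transition from resonance to nonresonance.

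\subsubsection*{Second order reconstruction with first order resonances}
The second order method of \cite{DR} requires the first order normal form $f$ to vanish. Theorem \ref{thm:second} treats every smooth $f$. A bounded linear functional $\ell$ of the second order normal form can be recovered, with an error that tends to zero with $\eps$, if and only if $\ell([f,h])=0$ for all smooth resonant vector fields $h$. The error is then $\cO(1/\log(1/\eps))$, and an example shows that this rate is sharp.

\subsubsection*{Discussion}
The closest earlier work is \cite{DR}, from which we take the noise model and the resonant libraries. Matsuki, Kobayashi and Kori \cite{MKK1,MKK2} infer couplings from one-period circle maps, whose model error is $\cO(\eps^2)$. Kiran \cite{Kiran} applies sparse regression to filtered data. For a pair of time-periodic phase equations, that work recovers the averaged equations to order $\eps^2$ from states and velocities with noise of order $\eps^2$. We reach this accuracy for $\eps F^{(1)}$ with noise of order $\eps$ and without velocities. Regression on time integrals appears in \cite{SM}, and weak-form regression is used to find averaged systems in \cite{MBB}. Minimax rates for differential equations with independent random noise are studied in \cite{Sch,SS}. We are not aware of earlier proofs of \eqref{rate1}, \eqref{rate2} or Theorem \ref{thm:second}.

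Several of our tools are classical. The iteration is a defect correction \cite{Stetter}, and Lemma \ref{lem:first} is the basic identity of averaging theory \cite{SVM}. Selecting a model consistent with bounded noise, and proving lower bounds with two indistinguishable models, are standard in optimal recovery \cite{MR,MV}. Our indistinguishable models mostly come from the non-uniqueness of phase variables emphasized in \cite{DR,GNR}.

The $\cO(\eps)$ bound for the iteration asks somewhat more than \cite{DR} does. The resonant terms omitted from the libraries must be $\cO(\eps)$ rather than $\cO(\sqrt\eps)$, and for $r=1$ we use a slightly stronger small divisor condition (Remark \ref{rem:div}). Theorem \ref{thm:free} needs neither condition, at the price of more records. We report no numerical experiments.

\subsubsection*{Organization of the paper}
Section \ref{sec:method} describes the iteration, which is analyzed in Sections \ref{sec:drift} and \ref{sec:valid}. Section \ref{sec:free} treats arbitrary Fourier labels. The lower bounds are proved in Section \ref{sec:lower}, and Section \ref{sec:kur} specializes to Kuramoto networks. Sections \ref{sec:second} and \ref{sec:pair} concern the second order problem.

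\section{Iterated resonant reconstruction}\label{sec:method}
We use the maximum norm $|\cdot|$ on vectors, and write $|k|_1=\sum_i|k_i|$. For a vector field $u$ on $\mathbb T^n$ we set
\[
\|u\|_0=\sup|u|,\qquad \Lip u=\max_j\sup_\phi\sum_i|\partial_iu_j(\phi)|,\qquad \|u\|=\max\{\|u\|_0,\Lip u\}.
\]
We denote by $u_{j,k}$ the $k$-th Fourier coefficient of $u_j$, and by $\Gamma_u^s$ the flow of $u$, lifted to $\mathbb R^n$ when needed. The field $u$ is \emph{resonant} if $u(\phi+\omega t)=u(\phi)$ for all $t$. Averaging $u$ over the translations in the closure of $\{\omega t\}\subset\mathbb T^n$ gives a field $\Pi u$, which consists of the resonant Fourier terms of $u$. The projection $\Pi$ preserves smoothness and does not increase $\|\cdot\|_0$.

Fix an order $r\ge1$ and put $\tau:=\eps^rT$. The method has three steps.
\begin{enumerate}
\item[\bf 1)] Compute the rescaled drifts
\[
\Delta^{(m)}:=\tau^{-1}\big(\Phi^{(m)}(T)-x_m-\omega T\big)\in\mathbb R^n .
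\]
\item[\bf 2)] For each node $j$, choose a finite nonempty library $\cK_j=-\cK_j$ of resonant labels for which the matrix $\Theta_j:=(e^{i\ip k{x_m}})_{m,\,k\in\cK_j}$ is injective. Let $\mathcal V$ be the space of real vector fields whose $j$-th component has its labels in $\cK_j$, for every $j$. For $y\in(\mathbb R^n)^M$, define the least squares fit $Py\in\mathcal V$ by
\[
(Py)_j:=\sum_{k\in\cK_j}(\Theta_j^+y_j)_k\,e^{i\ip k\cdot},\qquad \Theta_j^+:=(\Theta_j^H\Theta_j)^{-1}\Theta_j^H .
\]
\item[\bf 3)] For $u\in\mathcal V$, let $(\mathcal Du)^{(m)}:=\tau^{-1}(\Gamma_u^\tau(x_m)-x_m)$ be the drifts that $u$ predicts. Starting from $\hat f_0=0$, iterate
\begin{equation}\label{iter}
\hat f_{p+1}:=\hat f_p+P(\Delta-\mathcal D\hat f_p).
\end{equation}
\end{enumerate}
The field $Py$ is real because the libraries are symmetric and the fit is unique. The first iterate $\hat f_1=P\Delta$ is the estimator of \cite{DR}. We have
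\[
\|Py\|\le\kappa|y|,\qquad \kappa:=\max_j\ \|\Theta_j^+\|_\infty\sum_{k\in\cK_j}\max\{1,|k|_1\}.
\]
Since $P$ recovers each $u\in\mathcal V$ from the values $u(x_m)$, it follows that $\kappa\ge1$.

\section{Approximating the drift on long timescales}\label{sec:drift}
The error in \cite{DR} arises because the drift is evaluated at the initial point, although the slow phases move during the observation. We evaluate it along the solution instead.

\begin{definition}
A resonant vector field $f$ is a \emph{drift of order $r$} for \eqref{sys}, with constants $(H,\beta)$, if every solution satisfies
\begin{equation}\label{drift}
\Big|\phi(t)-\phi(0)-\omega t-\eps^r\!\int_0^tf(\phi(s))\,ds\Big|\le H\eps+\beta\eps^rt\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

We now show that the library part of the leading normal form is such a drift. As in \cite{DR}, we split a field as $u=u^\cK+u^\cR+u^\cN$. Here $u^\cK\in\mathcal V$ collects the library terms, $u^\cR=\Pi u-u^\cK$ the other resonant terms, and $u^\cN=u-\Pi u$ the nonresonant terms. We write $D_\omega h=Dh\cdot\omega$.

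\begin{lemma}\label{lem:first}
Put $F=F^{(1)}$ and let $h$ be any $C^1$ vector field. Then $F^\cK$ is a drift of order one, with $H=2\|h\|_0$ and
\[
\beta=\|F^\cR\|_0+\|F^\cN-D_\omega h\|_0+\eps\big(\|R\|_0+\|F+\eps R\|_0\Lip h\big).
\]
\end{lemma}
\begin{proof}
Along any solution,
\[
\frac d{dt}\big(\phi-\omega t-\eps h(\phi)\big)=\eps F^\cK+\eps\big(F^\cR+F^\cN-D_\omega h\big)+\eps^2\big(R-Dh\cdot(F+\eps R)\big).
\]
Integration from $0$ to $t$ gives \eqref{drift}.
\end{proof}

\begin{remark}\label{rem:div}
We obtain $\beta=\|F^\cR\|_0+\cO(\eps)$ whenever $D_\omega h=F^\cN$ has a $C^1$ solution. One exists if $\sum_{\ip k\omega\ne0}|k|_1|F_{j,k}/\ip k\omega|<\infty$ for all $j$, and hence for every trigonometric polynomial. One also exists if $t\mapsto\omega t\in\mathbb T^n$ has a period $T_*$, namely $h=T_*^{-1}\int_0^{T_*}tF^\cN(\cdot+\omega t)\,dt$.

The summability condition in \cite[Section 4]{DR} lacks the factor $|k|_1$. Suppose that only this weaker condition holds, that $F$ is $C^\infty$, and let $\gamma>0$. Truncating the series for $h$ at $|k|_1\le\eps^{-\gamma}$ gives $\|h\|_0=\cO(1)$, $\Lip h=\cO(\eps^{-\gamma})$ and $\|F^\cN-D_\omega h\|_0=\cO(\eps)$. Thus $\beta=\|F^\cR\|_0+\cO(\eps^{1-\gamma})$.
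\end{remark}

\begin{lemma}\label{lem:higher}
Let $r\ge2$ and let $\overline F$ be a $C^1$ vector field. Assume that each solution $\phi$ of \eqref{sys} stays within $H_0\eps$ of a $C^1$ curve $\psi$ with
\[
|\dot\psi-\omega-\eps^r\overline F(\psi)|\le B_0\eps^{r+1},
\]
and that $|\int_0^t\overline F^\cN(x+\omega s)\,ds|\le D_0$ for all $x$ and $t$. Then $\overline F^\cK$ is a drift of order $r$, with $H=2H_0+D_0$ and
\[
\beta=\|\overline F^\cR\|_0+\eps\Big(B_0+D_0+(\|\overline F\|_0+B_0)\Lip\overline F^\cN+H_0\Lip\overline F^\cK\Big).
\]
\end{lemma}
\begin{proof}
Put $C_0=\|\overline F\|_0+B_0$. Split $[0,t]$ into at most $1+\eps t$ intervals of length at most $1/\eps$. On an interval that starts at $t_0$, we have
\[
|\psi(s)-\psi(t_0)-\omega(s-t_0)|\le C_0\eps^{r-1}\le C_0\eps .
\]
Summing over the intervals gives
\[
\Big|\int_0^t\overline F^\cN(\psi(s))\,ds\Big|\le D_0(1+\eps t)+C_0\,\eps t\Lip\overline F^\cN .
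\]
Now integrate the inequality for $\dot\psi$ and replace $\psi$ by $\phi$. This replacement costs $2H_0\eps$ at the endpoints and $H_0\eps^{r+1}t\Lip\overline F^\cK$ in the integral of $\overline F^\cK$.
\end{proof}

For $r=2$, the assumptions of Lemma \ref{lem:higher} follow from hypotheses i), ii) and iv) of \cite[Theorem 8.1]{DR}, with iv) read as holding for all times.

\section{Validity of iterated reconstruction}\label{sec:valid}
Let $A_j=(f_{j,k})_{k\in\cK_j}$ be the coefficient vector of the $j$-th component of the drift $f$, and let $\hat A_j^{[p]}$ be that of $\hat f_p$.

\begin{theorem}\label{thm:main}
Let $f\in\mathcal V$ be a drift of order $r$ with constants $(H,\beta)$, and let $\Lambda>0$ satisfy $\|f\|\le\Lambda$. Define
\[
q:=3\kappa\Lambda\tau,\qquad \eta:=\frac{(3L+2H)\,\eps}\tau+2\beta ,
\]
and assume that $q\le\frac12$ and $\kappa\eta\le\frac12\Lambda$. Then the iteration \eqref{iter} converges, and
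\begin{equation}\label{fielderr}
\|\hat f_p-f\|\le2\kappa\eta+q^p\Lambda .
\end{equation}
Moreover, for all $p\ge1$, all $j$ and all $\alpha\in\{1,2,\infty\}$,
\begin{equation}\label{coeferr}
\|\hat A_j^{[p]}-A_j\|_\alpha\le M^{1/\alpha}\,\|\Theta_j^+\|_\alpha\,\big(2\eta+3\Lambda^2\tau q^{p-1}\big).
\end{equation}
\end{theorem}
\begin{proof}
Since $\kappa\ge1$, we have $\Lambda\tau\le\frac16$ and so $e^{2\Lambda\tau}<2$.

We first show that $f$ nearly predicts the observed drifts. Put $z(s)=\phi^{(m)}(t)-\omega t$ with $s=\eps^rt$, and $y(s)=\Gamma_f^s(x_m)$. As $f$ is resonant, $f(\phi^{(m)}(t))=f(z(s))$. For $s\le\tau$, inequalities \eqref{noise} and \eqref{drift} therefore give
\[
|z(s)-y(s)|\le(L+H)\eps+\beta\tau+\Lambda\int_0^s|z-y| .
\]
By Gronwall's lemma, $|z(\tau)-y(\tau)|\le2(L+H)\eps+2\beta\tau$. Adding the noise at time $T$ and dividing by $\tau$, we find
\begin{equation}\label{consist}
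|\Delta-\mathcal Df|\le\eta .
\end{equation}

Next, write $(\mathcal Du)^{(m)}=u(x_m)+(Qu)^{(m)}$, where
\[
(Qu)^{(m)}=\frac1\tau\int_0^\tau\big(u(\Gamma_u^s(x_m))-u(x_m)\big)\,ds .
\]
Let $\|u\|,\|v\|\le2\Lambda$, and put $w=u-v$, $y_u=\Gamma_u^s(x_m)$ and $y_v=\Gamma_v^s(x_m)$. Then $|y_u-x_m|\le2\Lambda s$, and Gronwall's lemma gives $|y_u-y_v|\le2s\|w\|_0$. The integrands of $Qu$ and $Qv$ differ by
\[
\big|w(y_u)-w(x_m)+v(y_u)-v(y_v)\big|\le2\Lambda s\Lip w+4\Lambda s\|w\|_0\le6\Lambda s\|w\| .
\]
Consequently,
\begin{equation}\label{Qlip}
|Qu-Qv|\le3\Lambda\tau\|u-v\| .
\end{equation}

Because $P$ reproduces the elements of $\mathcal V$, the iteration reads $\hat f_{p+1}=\Psi(\hat f_p)$ with $\Psi(u)=P(\Delta-Qu)$, and
\begin{equation}\label{resid}
\Psi(u)-f=P\big((\Delta-\mathcal Df)+(Qf-Qu)\big).
\end{equation}
On the ball $\|u-f\|\le\Lambda$, which contains $\hat f_0=0$, inequalities \eqref{consist} and \eqref{Qlip} give
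\[
\|\Psi(u)-f\|\le\kappa\eta+q\|u-f\|\le\Lambda .
\]
So $\Psi$ maps this ball to itself, and by \eqref{Qlip} it is a contraction there with factor $q$. This proves convergence and, by induction, \eqref{fielderr}.

Finally, take $u=\hat f_{p-1}$ in \eqref{resid}. Each entry of the argument of $P$ is at most
\[
\eta+3\Lambda\tau(2\kappa\eta+q^{p-1}\Lambda)\le2\eta+3\Lambda^2\tau q^{p-1}
\]
in absolute value. Applying $\Theta_j^+$ yields \eqref{coeferr}.
\end{proof}

Suppose that $\beta=\cO(\eps)$, and that $\eps$ is small while $\kappa,\Lambda,L$ and $H$ are fixed. With $\tau=1/(6\kappa\Lambda)$ and $p\ge\log_2(1/\eps)$, the error is $\cO(\eps)$. For fixed $p$, the choice $\tau=\eps^{1/(p+1)}$ gives the error $\cO(\eps^{p/(p+1)})$. The case $p=1$ returns the timescales and the rate of \cite{DR}.

\begin{remark}\label{rem:onestep}
A single step cannot do better than $\sqrt\eps$. Take $\omega=(1,1,1)$, $F^{(1)}=(\cos(\phi_2-\phi_3),1,0)$, $R=0$ and $k=e_2-e_3\in\cK_1$. Exact data give $\Delta_1^{(m)}=\tau^{-1}\int_0^\tau\cos(\ip k{x_m}+s)\,ds$. So $\hat f_1$ estimates $f_{1,k}=\frac12$ by $(e^{i\tau}-1)/(2i\tau)$, and its bias is at least $c\min\{\tau,1\}$ for an absolute constant $c>0$. Adding the noise $\pm L\eps\cos\ip k{x_m}$ to $\Phi_1^{(m)}(T)$ shifts the estimate by $\pm L\eps/(2\tau)$. For one of the two signs, the error is at least $\max\{c\min\{\tau,1\},L\eps/(2\tau)\}$. This is at least of order $\sqrt\eps$ for every $T$ and $M$.
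\end{remark}

\begin{remark}\label{rem:linear}
If the full records are available, one can use a linear fit in the spirit of \cite{SM}, for one node at a time. Let $\widetilde\Theta_j$ have the entries $T^{-1}\int_0^Te^{i\ip k{\Phi^{(m)}(t)}}dt$. Replacing $\phi$ by $\Phi^{(m)}$ in \eqref{drift} bounds $|\Delta_j-\widetilde\Theta_jA_j|$. If $\widetilde\Theta_j$ is injective, we obtain for every $\tau>0$ that
\[
\|\widetilde\Theta_j^+\Delta_j-A_j\|_\infty\le\|\widetilde\Theta_j^+\|_\infty\Big(\frac{(2L+H)\eps}\tau+\beta+\Lambda L\eps\Big).
\]
\end{remark}

\section{Reconstruction without resonance conditions}\label{sec:free}
In this section $\omega$ is arbitrary. We assume that $\|R\|_0\le B$, and that $F^{(1)}$ lies in one of two known convex classes $\mathcal F$:
\begin{itemize}
\item[(a)] all $C^1$ vector fields $G$ with $\|G\|\le\Lambda$;
\item[(b)] those fields in (a) whose Fourier labels lie in a given finite set $\cK\subset\mathbb Z^n$. These labels need not be resonant.
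\end{itemize}
The method is to select any $G\in\mathcal F$ such that, for all $m$ and all $t\in[0,T]$,
\begin{equation}\label{feas}
\Big|\Phi^{(m)}(t)-x_m-\omega t-\eps\int_0^tG(\Phi^{(m)}(s))\,ds\Big|\le2L\eps+(\Lambda L+B)\eps^2t .
\end{equation}
These constraints are linear in $G$. They have a solution, because $F^{(1)}$ satisfies them by \eqref{sys} and \eqref{noise}. We call the $x_m$ \emph{$\rho$-dense} if every point of $\mathbb T^n$ is within distance $\rho$ of one of them, and we define
\[
\nu_k:=T^{-1}+|\ip k\omega|+\eps\Lambda(n+|k|_1).
\]

\begin{theorem}\label{thm:free}
Let the $x_m$ be $\rho$-dense, and let $G\in\mathcal F$ satisfy \eqref{feas}. Then, for all $j$ and $k$,
\begin{equation}\label{freea}
|G_{j,k}-F^{(1)}_{j,k}|\le28L\nu_k+16B\eps+12\Lambda\rho .
\end{equation}
In case (b), put $N:=3\sum_{l\in\cK}|l|_1(2|l|_1+n+4)$. If $4N\rho\le1$, then also
\begin{equation}\label{freeb}
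|G_{j,k}-F^{(1)}_{j,k}|\le(56L+32B/\Lambda)\,\nu_k .
\end{equation}
\end{theorem}
\begin{proof}
Put $U=G-F^{(1)}$, so that $\Lip U\le2\Lambda$, and let $T_0=\min\{T,(\eps\Lambda)^{-1}\}$. Let $y(t,x)$ be the flow of $\omega+\eps F^{(1)}$, and let $Y=D_xy$. For $t\le T_0$, the operator norm of $Y$ is at most $e<3$. We study
\[
I(t,x):=\int_0^tU_j(y(s,x))\,ds\qquad(0\le t\le T_0).
\]

\emph{The value of $I$ at the data.} Subtracting \eqref{feas} for $G$ and for $F^{(1)}$ gives
\[
\Big|\int_0^tU(\Phi^{(m)}(s))\,ds\Big|\le4L+2(\Lambda L+B)\eps t .
\]
By Gronwall's lemma, $|y(t,x_m)-\phi^{(m)}(t)|\le3(L\eps+B\eps/\Lambda)$. Hence $|y(t,x_m)-\Phi^{(m)}(t)|\le4L\eps+3B\eps/\Lambda$, and
\begin{equation}\label{Idata}
|I(t,x_m)|\le4L+(10\Lambda L+8B)\eps t\le14L+8B\eps t .
\end{equation}

\emph{From $I$ to the Fourier coefficients.} Let $dx$ be the normalized volume on $\mathbb T^n$. Put $J=\det Y>0$ and $w=e^{-i\ip ky}J$, so that $\int J\,dx=1$. The substitution $\phi=y(t,x)$ shows that, for every $t\le T_0$,
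\[
U_{j,k}=\int U_j(y(t,x))\,w(t,x)\,dx=\int\partial_tI\;w\,dx .
\]
By Liouville's formula,
\[
\partial_tw=\big(-i\ip k{\omega+\eps F^{(1)}(y)}+\eps\operatorname{div}F^{(1)}(y)\big)w,
\]
and so $|\partial_tw|\le\nu_kJ$. We integrate the formula for $U_{j,k}$ over $0\le t\le t_k:=1/\nu_k\le T_0$. Integration by parts gives
\[
t_kU_{j,k}=\int I(t_k,x)\,w(t_k,x)\,dx-\int_0^{t_k}\!\!\int I\,\partial_tw\,dx\,dt .
\]
Each term on the right is bounded by the supremum of $|I|$, so
\begin{equation}\label{dual}
|U_{j,k}|\le2\nu_k\sup_{t\le t_k,\,x}|I(t,x)| .
\end{equation}

\emph{Proof of \eqref{freea}.} The Lipschitz constant of $I(t,\cdot)$ is at most $6\Lambda t$. Together with \eqref{Idata}, this gives $|I(t,x)|\le14L+(8B\eps+6\Lambda\rho)t$ for all $x$. Now apply \eqref{dual}.

\emph{Proof of \eqref{freeb}.} Put $\mu=\max_{l\in\cK}|U_{j,l}|/\nu_l$. We have $D_xI=i\sum_{l\in\cK}U_{j,l}Z_l$, where
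\[
Z_l=\int_0^te^{i\ip l\omega s}a_l(s)\,ds,\qquad a_l(s)=e^{i\ip l{y(s,x)-\omega s}}\,l^{\top}Y(s,x).
\]
The row vectors $a_l$ satisfy $|a_l|_1\le3|l|_1$ and $|\dot a_l|_1\le3\eps\Lambda|l|_1(|l|_1+1)$. A direct estimate and an integration by parts give, respectively,
\[
|Z_l|_1\le3|l|_1T_0\qquad\text{and}\qquad|\ip l\omega|\,|Z_l|_1\le3|l|_1(|l|_1+3).
\]
Since $\nu_l\le|\ip l\omega|+(1+n+|l|_1)/T_0$, it follows that $\nu_l|Z_l|_1\le3|l|_1(2|l|_1+n+4)$. So $I(t,\cdot)$ has Lipschitz constant at most $N\mu$. By \eqref{Idata} and \eqref{dual},
\[
\mu\le2\big(14L+8B/\Lambda+\rho N\mu\big)\le28L+16B/\Lambda+\tfrac12\mu .
\]
This proves \eqref{freeb}.
\end{proof}

For resonant $k$, with $T\ge1/\eps$ and $\rho\le\eps$, the bound \eqref{freea} is $\cO(\eps)$ for an arbitrary $C^1$ coupling. This takes of the order of $\eps^{-n}$ records. In case (b), the number of records that is needed depends on neither $\eps$ nor $\omega$.

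\section{Optimality of the error bounds}\label{sec:lower}
A \emph{method} is any map from the full records to an estimate. It may use $\eps$, $\omega$ and all constants in the assumptions. Its \emph{worst-case error} on a class of systems is the supremum of its error over that class and over all records that satisfy \eqref{noise} and start at the prescribed points $x_1,\dots,x_M$. We allow $T=\infty$.

If the same records satisfy \eqref{noise} for two systems, then on one of them every method errs by at least half the difference of the two target values. Our first use of this principle applies to every network.

\begin{lemma}\label{lem:shift}
Let $\dot\phi=V(\phi)$ be of the form \eqref{sys}, and let $f$ denote $F^{(1)}$ or a drift. Put $v_i=L\eps\operatorname{sign}k_i$. For all $T$ and $M$, every method errs by at least $|f_{j,k}\sin(L\eps|k|_1)|$ in this coefficient on one of the two systems $\dot\phi=V(\phi\pm v)$.
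\end{lemma}
\begin{proof}
Take as records exact solutions $\phi^{(m)}$ of $\dot\phi=V(\phi)$ that start at $x_m$. The curves $\phi^{(m)}\mp v$ solve the two translated systems and lie within $L\eps$ of the records. The translated coefficients are $f_{j,k}e^{\pm iL\eps|k|_1}$.
\end{proof}

We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on $n,k,L,\Lambda,B,H,\kappa$ and $\cK$.

\begin{theorem}\label{thm:minimax}
Let $L,\Lambda,B>0$ and $k\ne0$, and assume that $L\eps|k|_1\le\frac12$.
\begin{enumerate}
\item Let the libraries be as in Section \ref{sec:method}, with $k\in\cK_j$. Consider all systems with a drift $f\in\mathcal V$ of order $r$, with constants $(H,B\eps)$ and $\|f\|\le\Lambda$. The infimum over all methods of the worst-case error for $f_{j,k}$ satisfies
\[
\mathcal E\asymp\min\{1,\ \eps+\eps^{1-r}T^{-1}\}.
\]
\item Consider the class (a) of Section \ref{sec:free} with $\rho\le\eps$, or the class (b) with $4N\rho\le1$ and $\pm k\in\cK$. The infimum over all methods of the worst-case error for $F^{(1)}_{j,k}$ satisfies
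\[
\mathcal E\asymp\min\{1,\ \eps+T^{-1}+|\ip k\omega|\}.
\]
\end{enumerate}
The lower bounds hold for every $M$ and every choice of the points $x_m$.
\end{theorem}
\begin{proof}
The zero estimate errs by at most $\Lambda$. The upper bound in part 2 thus follows from Theorem \ref{thm:free}. For part 1, apply Theorem \ref{thm:main} with the final time $\min\{T,\eps^{-r}/(6\kappa\Lambda)\}$, for which $\eta=\cO(\eps+\eps^{1-r}T^{-1})$. If $\kappa\eta\le\Lambda/2$, the limit of the iteration errs by at most $2\kappa\eta$. Otherwise the zero estimate errs by at most $\Lambda<2\kappa\eta$.

For the lower bounds, let $u=e_j\cos\ip k\cdot$, so that $\|u\|=|k|_1$ and $u_{j,k}=\frac12$. We treat the terms one at a time, with $r=1$ in part 2.

\emph{The term $\eps$.} Apply Lemma \ref{lem:shift} to $V=\omega+\eps^r\Lambda u/|k|_1$. Both translates belong to the class, so $\mathcal E\ge\Lambda L\eps/\pi$.

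\emph{The term containing $T$.} Let $a=\min\{\Lambda/|k|_1,\ L\eps^{1-r}/T\}$. The solutions of $\dot\phi=\omega\pm\eps^rau(\phi)$ that start at $x_m$ stay within $\eps^raT\le L\eps$ of the record $x_m+\omega t$. Hence $\mathcal E\ge a/2$.

\emph{The term $\sigma=\ip k\omega\ne0$.} Let
\[
a=\min\{\Lambda/|k|_1,\ B/(L|k|_1),\ L|\sigma|\},\qquad b=\pm\eps a/\sigma .
\]
Then $|b|\le L\eps$, and $W(x)=x+be_j\sin\ip kx$ is a diffeomorphism because $|bk_j|\le\frac12$. The curves $\phi(t)=W(x_m+\omega t)$ stay within $L\eps$ of the records $x_m+\omega t$ for all time. They solve
\[
\dot\phi=\omega\pm\eps a\,u(W^{-1}(\phi))=\omega\pm\eps a\,u(\phi)+\eps^2R(\phi),
\]
where $\|R\|_0\le a|k|_1L\le B$. Hence $\mathcal E\ge a/2$ here too.

The largest of these lower bounds has the stated order.
\end{proof}

\section{Example: Kuramoto networks}\label{sec:kur}
As in \cite[Section 6]{DR}, consider
\[
\dot\phi_j=\omega_j+\eps b_j+\eps\sum_ia_{ij}\sin(\phi_i-\phi_j),
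\]
with $|b_j|\le\Omega$ and $\sum_i|a_{ij}|\le d$. Assume that distinct frequencies differ by at least one, and take $\cK_j=\{\pm(e_i-e_j):\omega_i=\omega_j\}$. Then $F^\cR=0$, and $D_\omega h=F^\cN$ is solved by
\[
h_j=-\sum_{i:\,\omega_i\ne\omega_j}a_{ij}\frac{\cos(\phi_i-\phi_j)}{\omega_i-\omega_j},\qquad\|h\|_0\le d,\quad\Lip h\le2d .
\]
By Lemma \ref{lem:first}, we may take $H=2d$, $\beta=2d(\Omega+d)\eps$ and $\Lambda=\Omega+2d$. Each resonant $a_{ij}$ is $i$ times the difference of two Fourier coefficients. Under the conditions of Theorem \ref{thm:main}, the limit of the iteration therefore satisfies
\[
|\hat a_{ij}-a_{ij}|\le4\|\Theta_j^+\|_\infty\Big(\frac{3L+4d}\tau+4d(\Omega+d)\Big)\eps .
\]

Lemma \ref{lem:shift} changes only the arguments of the Fourier coefficients. The coupling strengths themselves obey the same limit. Take two oscillators with equal frequencies and a single edge $a_{21}=a>0$. The difference $\theta=\phi_1-\phi_2$ solves $\dot\theta=-\eps a\sin\theta$. Modulo $2\pi$, its nonconstant solutions are $\pm2\arctan e^{-z}$ with $z=\eps a(t-t_0)$. At fixed $t_0$, their derivative with respect to $\log a$ has modulus $|z|/\cosh z\le1$. The constant solutions do not depend on $a$. So exact records for the strength $a$ satisfy \eqref{noise} for both strengths $ae^{\pm L\eps}$, for all time. On one of these, every method errs by at least $aL\eps$.

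\section{Second order reconstruction with first order resonances}\label{sec:second}
We now let the first order normal form be any smooth resonant field $f$. We assume that $f$ is known, since an unknown change of order $\eps$ in $f$ would make the second order term meaningless. The unknown is a resonant $C^1$ field $g$ with $\|g\|\le\Lambda$. We consider all systems for which each solution stays within $H\eps$ of a $C^1$ curve $\psi$ with
\begin{equation}\label{nf2}
|\dot\psi-\omega-\eps f(\psi)-\eps^2g(\psi)|\le B\eps^3 .
\end{equation}
This is the second order normal form of \cite[Section 7]{DR}. We take $L,\Lambda,B>0$.

Let $\ell$ be a real bounded linear functional on the continuous resonant vector fields, such as a point value or the real part of a Fourier coefficient. We extend it to all continuous fields as $\ell\circ\Pi$. We write $[u,v]=Du\cdot v-Dv\cdot u$, and call $\ell$ \emph{invariant} if $\ell([f,h])=0$ for all smooth resonant $h$.

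Put $\Gamma^s=\Gamma_f^s$ and $\lambda=\max\{1,\Lip f\}$. Let the $x_m$ be $\rho$-dense, with $\eps+\rho<1$. We estimate $\ell(g)$ as follows.
\begin{enumerate}
\item[\bf 1)] Set $S=-\frac1{2\lambda}\log(\eps+\rho)$ and $T=S/\eps$. Compute the residuals
\[
\xi_m:=\eps^{-1}\big(\Phi^{(m)}(T)-\omega T-\Gamma^S(x_m)\big).
\]
\item[\bf 2)] Choose a continuous partition of unity $\chi_m\ge0$, with $\chi_m$ supported within distance $2\rho$ of $x_m$. Form the vector field
\[
\Xi(y):=\sum_m\chi_m(\Gamma^{-S}(y))\,\xi_m .
\]
\item[\bf 3)] Return $\hat\ell:=\ell(\Xi)/S$.
\end{enumerate}

\begin{theorem}\label{thm:second}\mbox{}
\begin{enumerate}
\item If $\ell$ is invariant, then for a constant $C$ that depends only on $f,L,H,B$ and $\Lambda$,
\[
|\hat\ell-\ell(g)|\le\frac{C\|\ell\|}{\log(1/(\eps+\rho))}.
\]
\item If $\ell$ is not invariant, then every method for estimating $\ell(g)$ has worst-case error at least $c$, where $c>0$ is independent of $\eps$, $T$, $M$ and the $x_m$.
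\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Gamma^s_*u=(D\Gamma^s\cdot u)\circ\Gamma^{-s}$ for the pushforward.

\emph{Part 1.} The flow $\Gamma^s$ commutes with the translations by $\omega t$, so $\Gamma^s_*$ commutes with $\Pi$. For smooth resonant $h$ we have $\frac d{ds}\ell(\Gamma^s_*h)=\ell([f,\Gamma^s_*h])=0$. By density,
\begin{equation}\label{inv}
\ell(\Gamma^s_*u)=\ell(u)\qquad\text{for all continuous $u$ and all $s$.}
\end{equation}

Below, implied constants depend only on $f,L,H,B$ and $\Lambda$. For $s\ge0$, the variational equations give $|D\Gamma^s|\le e^{\lambda s}$ and $|D^2\Gamma^s|=\cO(e^{2\lambda s})$. Let $\psi^{(m)}$ be the curve associated with $\phi^{(m)}$, and put
\[
w_m(s)=\eps^{-1}\big(\psi^{(m)}(s/\eps)-\omega s/\eps-\Gamma^s(x_m)\big).
\]
Both $w_m(0)$ and $v_m:=\xi_m-w_m(S)$ have norm at most $L+H$. Since $f$ and $g$ are resonant, \eqref{nf2} gives $|w_m'|\le\lambda|w_m|+\Lambda+B$. Thus $w_m(s)=\cO(e^{\lambda s})$, and Taylor's theorem yields
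\[
w_m'=Df(\Gamma^s(x_m))\,w_m+g(\Gamma^s(x_m))+\cO(\eps e^{2\lambda s}).
\]
By variation of constants, the identity
\[
\xi_m=D\Gamma^S(x)\,w_m(0)+\int_0^SD\Gamma^{S-s}(\Gamma^s(x))\,g(\Gamma^s(x))\,ds+v_m+\cO(\eps e^{2\lambda S})
\]
holds at $x=x_m$. Now move $x$ by at most $2\rho$. The first term changes by $\cO(\rho e^{2\lambda S})$. The integrand changes by $\cO(\rho e^{2\lambda(S-s)}e^{\lambda s})$, so the integral also changes by $\cO(\rho e^{2\lambda S})$.

We multiply by $\chi_m(x)$, sum over $m$, and set $y=\Gamma^S(x)$. As $(\eps+\rho)e^{2\lambda S}=1$, we obtain
\[
\Xi=\Gamma^S_*u_0+\int_0^S\Gamma^{S-s}_*g\,ds+u_1 .
\]
Here $u_0=\sum_m\chi_mw_m(0)$ and $u_1$ are continuous fields with $\|u_0\|_0,\|u_1\|_0=\cO(1)$. The first two terms may be exponentially large in $S$, but \eqref{inv} evaluates $\ell$ on them exactly:
\[
\ell(\Xi)=\ell(u_0)+S\,\ell(g)+\ell(u_1).
\]
Dividing by $S$ proves part 1.

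\emph{Part 2.} Choose a smooth resonant $h$ with $\ell([f,h])\ne0$, and let $V=\omega+\eps f$. The flow of $h$ preserves the constant field $\omega$. By Taylor's theorem,
\[
\widetilde V:=(\Gamma_h^{a\eps})_*V=\omega+\eps f+a\eps^2[h,f]+\cO(a^2\eps^3).
\]
Fix $a>0$, independent of $\eps$, so small that $a\|h\|_0\le L$, $a\|[h,f]\|\le\Lambda$, and the remainder is at most $B\eps^3$. Then $V$ and $\widetilde V$ satisfy \eqref{nf2} with $\psi=\phi$, and with $g=0$ and $g=a[h,f]$ respectively. The map $\Gamma_h^{a\eps}$ sends solutions of $V$ to solutions of $\widetilde V$, and it moves points by at most $L\eps$. So exact records of $V$ satisfy \eqref{noise} for both systems, and we may take $c=a|\ell([f,h])|/2$.
\end{proof}

The hypothesis $f=0$ in \cite{DR} is therefore necessary for recovering all of $g$, apart from frequency shifts that preserve the resonances.

\begin{corollary}
All Fourier coefficients of $g$ can be recovered with a worst-case error that tends to zero with $\eps$ if and only if $f$ is constant and $\ip kf=0$ for every resonant $k$.
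\end{corollary}
\begin{proof}
By Theorem \ref{thm:second}, recovery is possible exactly when $[f,h]=0$ for all smooth resonant $h$. Taking $h=e_i$ forces $f$ to be constant. Taking $h=e_1\cos\ip k\cdot$ then forces $\ip kf=0$. Conversely, these two conditions give $[f,h]=-Dh\cdot f=0$.
\end{proof}

\section{Example: a resonant pair}\label{sec:pair}
Let $\omega=(1,1)$ and $f=(-\sin\theta,0)$, where $\theta=\phi_1-\phi_2$. The resonant fields are the functions of $\theta$. Every functional has the form $\ell(g)=\int(g_1-g_2)\,d\mu_1+\int g_2\,d\mu_2$ for finite signed measures $\mu_1,\mu_2$ on the circle. With $v=h_1-h_2$, we compute
\[
[f,h]_1-[f,h]_2=v'\sin\theta-v\cos\theta,\qquad[f,h]_2=h_2'\sin\theta .
\]
Suppose that $\ell$ is invariant. Testing with $v$ and $h_2$ supported in $(0,\pi)$ or in $(\pi,2\pi)$ shows that $\sin^2\theta\,d\mu_1$ and $\sin\theta\,d\mu_2$ are constant multiples of $d\theta$ on each interval. These constants vanish because the measures are finite. So both measures are supported on $\{0,\pi\}$. Varying $v(0)$ and $v(\pi)$ then shows that $\mu_1=0$.

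The recoverable functionals are thus exactly the linear combinations of $g_2(0)$ and $g_2(\pi)$. These are the second order frequency corrections of the two phase-locked states.

The logarithmic rate is sharp for $g_2(\pi)$. Take $g=\pm a\sin^2(\theta/2)\,(1,1)$, which does not affect the equation $\dot\theta=-\eps\sin\theta$. Within $L\eps/2$ of each $x_m$, choose an initial point with $|\theta(0)|\le\pi-L\eps/2$ modulo $2\pi$. For all time, the two solutions from this point deviate from the solution with $g=0$ by at most
\[
\eps^2a\int_0^\infty\sin^2\frac{\theta(t)}2\,dt=-\eps a\log\cos\frac{\theta(0)}2\le\eps a\log\frac{2\pi}{L\eps}.
\]
Set $a=L/(2\log(2\pi/(L\eps)))$, and let $\eps$ be so small that $L\eps\le1$ and $\|g\|\le\Lambda$. The solution with $g=0$, translated so that it starts at $x_m$, then satisfies \eqref{noise} for both signs. Every method therefore has worst-case error at least $a$, for all $T$ and $M$. This is of order $1/\log(1/\eps)$, and it matches Theorem \ref{thm:second} when $\rho\le\eps$.

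\section{Conclusion}
Under bounded noise of order $\eps$, the leading resonant normal form can be reconstructed with an error of order $\eps$, and in general no better. Reaching this accuracy requires records as long as the timescale of that normal form. A detuned interaction loses accuracy in proportion to its detuning. When first order resonances are present, only the invariant functionals of the second order normal form can be recovered, and possibly only at a logarithmic rate. These are worst-case statements. They do not exclude better accuracy for independent random noise, which can be averaged over many records.

\end{document}
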